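\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{swan}{Stickelberger--Swan Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{{\bf F}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Sm}{{\cal S}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\title{\Large\bfseries Irreducible Polynomials in Swan-like Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorems of Swan and Bluher show that certain polynomials over $\F_2$ are
reducible, because their number of irreducible factors is even. When that
number is odd, they do not say whether it is ever equal to~1. We prove that
parity is the only obstruction for the values of an irreducible binary quartic
form $Aa^4+Bb^4$ over $\F_q[x]$, where $q$ is any power of~2 and $A,B$ are
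coprime, and we give an asymptotic formula for the number of irreducible values
of each degree. For example, let $n$ be odd and consider the polynomials of
degree $n$ in $\F_2[x]$ whose exponents are all congruent to $0$ or $n$
modulo~4, so that half of the coefficients are required to vanish. If
$n\equiv\pm3\pmod 8$ then none of them is irreducible. If $n\equiv\pm1\pmod 8$
then the proportion which are irreducible is asymptotic to $2/n$, twice the
proportion among all polynomials of degree~$n$.
\end{abstract}

\section{Introduction}

To compute in $\F_{2^n}$ one chooses an irreducible polynomial of degree $n$,
and one would like to dictate which exponents occur in it. The main source of
negative results is the method of Swan \cite{Swan}, which finds the parity of
the number of irreducible factors. To explain computations of Ahmadi and
Menezes \cite{AM}, Bluher \cite{Bluher} applied it to
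$f=x^n+\sum_{i\in S}x^i+1$, where $n$ is odd and each $i\in S$ is either
congruent to $n$ modulo~4, or odd and less than $n/3$. She showed that the
number of factors is even for $n\equiv\pm3\pmod8$ and odd for
$n\equiv\pm1\pmod 8$.

Such a theorem invites a converse: when the parity is favorable, the family
ought to contain irreducible polynomials, and indeed twice the usual number of
them. The difficulty is that these families are thin. This article proves a
converse for a class of families having about $q^{n/2}$ members of degree~$n$.

Let $q$ be a power of 2 and $R=\F_q[x]$. Let $A,B\in R$ be coprime, and put
$$\Phi(a,b)=Aa^4+Bb^4,\qquad W=A'B+AB'.$$
The form $\Phi$ is irreducible exactly when $W\ne0$, which we assume. Adding
$g^4A$ to $B$, or $g^4B$ to $A$, changes neither $W$ nor the set of values
of~$\Phi$, and every constant is a fourth power. So there is no loss in assuming
that $A,B$ are monic and $\deg A\not\equiv\deg B\pmod 4$. Let $L_n$ be the set
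of monic polynomials of degree $n$ of the form $\Phi(a,b)$ with $a,b\in R$. It
is empty unless $n$ is congruent to $\deg A$ or $\deg B$ modulo~4. We prove:

\begin{theorem}
Let $n$ tend to infinity through a fixed class modulo~$8$, congruent to
$\deg A$ or $\deg B$ modulo~$4$. Among the square-free members of $L_n$ which
are prime to $ABW$, the proportion having an odd number of irreducible factors
tends to a rational number $\delta$. The number of irreducible polynomials in
$L_n$ is
$$\bigl(2\delta+O(n^{-1/200})\bigr)\,\frac{\#L_n}{n},$$
where the implied constant depends only on $q,A,B$. If $\delta=0$ then, for
large $n$, every square-free member of $L_n$ prime to $ABW$ has an even number
of irreducible factors.
\end{theorem}

The simplest case keeps Bluher's exponents $i\equiv n\pmod4$ and replaces her
small odd exponents by the multiples of~4.

\begin{corollary}
Let $n$ be odd, and consider the monic irreducible polynomials of degree $n$ in
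$\F_q[x]$ in which every exponent is congruent to $0$ or $n$ modulo~$4$. If
$n\equiv\pm1\pmod 8$, or if $q$ is a square, their number is
$$\bigl(2+O(n^{-1/200})\bigr)\,q^{2\lfloor n/4\rfloor+1}/n.$$
Otherwise there are none.
\end{corollary}

\begin{proof}
Write $n=s+4r$ with $s\in\{1,3\}$, and take $A=x^s$, $B=1$. Then $L_n$ consists
of the $q^{2r+1}$ monic polynomials with the stated exponents. Let $f\in L_n$ be
square-free with $f(0)\ne0$. By formula (\ref{disc}) below, with $G=sx^{s-1}$,
the discriminant of a 2-adic lift of $f$ is a square times
$(-1)^{(s-1)/2}s(1+4r)$. This integer is $1\pmod 8$ if $n\equiv\pm1\pmod 8$ and
$5\pmod 8$ otherwise. As $\Q_2(\sqrt5)$ is the unramified quadratic extension of
$\Q_2$, the Stickelberger--Swan Theorem shows that $f$ has an odd number of
factors if and only if $n\equiv\pm1\pmod 8$ or $q$ is a square. In that case
$\delta=1$. In the other case $f$ is reducible.
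\end{proof}

The corollary prescribes $(n\pm1)/2$ coefficients, spread evenly through the
polynomial. For comparison, Weil's bound allows one to prescribe
$n/2-O(\log n)$ coefficients provided they lie at the two ends
\cite{Hayes,Hsu}, and Ha \cite{Ha} allows $(1/4-\epsilon)n$ arbitrary positions
when $q$ is large. Substitution gives irreducible values of $a^4+xb^4$ in a
sparse set of degrees, such as $x^{4\cdot5^k}+x^{5^k}+1\in\F_2[x]$, but it gives
nothing in prime degree. Our method needs about $n/2$ free coefficients. It does
not reach Bluher's original family, which has about $n/3$, and it says nothing
about trinomials or pentanomials.

The theorem is also a case of the Bateman--Horn problem for a binary form of
degree four. Over the integers, prime values have been counted for $a^2+b^4$ by
Friedlander and Iwaniec \cite{FI} and for $a^3+2b^3$ by Heath-Brown \cite{HB}.
These polynomials take about $X^{3/4}$ and $X^{2/3}$ values up to $X$, while a
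binary quartic takes about $X^{1/2}$. Over $\F_q[x]$, Sawin and Shusterman
\cite{SS} treated quadratic polynomials in one variable, for $q$ a large power of
an odd prime. Conrad, Conrad and Gross \cite{CCG} discovered that in
characteristic~2 the M\"obius function is periodic on the values of a polynomial
in $a^4$, and they conjectured that the Bateman--Horn constant must be corrected
by a M\"obius average. Our Lemma~\ref{parity} is a homogeneous version of their
periodicity, and $2\delta$ is the two-variable form of their correction.

When the parity of $f$ is odd, irreducibility can be detected using only the
divisors of degree less than $n/2$. Lattice point counting, as in Daniel
\cite{Daniel}, handles these divisors except for those of degree very close to
$n/2$. For the remaining ones we combine the idea behind Erd\H os's
multiplication table theorem \cite{Erdos} with a signed form of Hooley's
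$\Delta$-function \cite{Hooley}. Over the integers, signed $\Delta$-functions
were estimated by de la Bret\`eche and Tenenbaum \cite{BT1}, who used them in a
similar way to count representations of values of quartic forms as sums of two
squares \cite{BT2}. We prove the estimates of this kind that we need.

\section{Discriminants and lattices}
\label{background}

This section fixes notation and recalls two standard results. The letters
$d,e,g,m$ denote monic polynomials, and $P$ a monic irreducible one. We write
$|f|=q^{\deg f}$. The functions $\omega(f)$, $\tau(f)$ and $\varphi(f)$ count the
distinct $P$ dividing $f$, the monic divisors of $f$, and the units modulo~$f$,
and $\mu$ is the M\"obius function. We often use
$\sum_{\deg P=p}1/|P|\le1/p$. Implied constants may depend on $q,A,B$, and on
any parameter which is said to be fixed.

Let $\OO$ be the ring of integers of the unramified extension of $\Q_2$ with
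residue field $\F_q$. Every element of $1+8\OO$ is a square. For
$F,G\in\OO[x]$ with $F$ monic of degree $n$, put
$\Res(F,G)=\prod_{F(\alpha)=0}G(\alpha)$. This is multiplicative in $G$ and
depends only on $G$ modulo $F$. If $G$ is also monic then
$\Res(F,G)=(-1)^{n\deg G}\Res(G,F)$. We have
$\disc(F)=(-1)^{n(n-1)/2}\Res(F,F')$. The following is \cite[Theorem 1]{Swan}.

\begin{swan}
Let $f\in R$ be monic and square-free of degree $n$, and let $F\in\OO[x]$ be a
monic lift of $f$. Then $\omega(f)\equiv n\pmod 2$ if and only if $\disc(F)$ is a
square in $\OO$.
\end{swan}

For $v=(a,b)\in R^2$ let $h(v)=\max(\deg a,\deg b)$, and call $v$
{\it primitive} if $a,b$ are coprime. Let $V_H=\{v:h(v)<H\}$, a group of order
$q^{2H}$ for $H\ge0$. An $R$-submodule $\Lambda\subset R^2$ of index $q^I$ has a
reduced basis $w_1,w_2$ (see \cite[Section 1]{Lenstra}). This means that the
numbers $\lambda_i=h(w_i)$ satisfy $\lambda_1\le\lambda_2$,
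$\lambda_1+\lambda_2=I$, and
$$h(t_1w_1+t_2w_2)=\max(\deg t_1+\lambda_1,\ \deg t_2+\lambda_2)
\qquad(t_1,t_2\in R).$$
In particular $\lambda_2$ cannot increase when $\Lambda$ is enlarged. We use two
consequences.
\begin{enumerate}
\item[(L1)] If $\lambda_2\le H$, every coset of $\Lambda$ has exactly $q^{2H-I}$
points in $V_H$.
\item[(L2)] In every case, $\Lambda$ has at most $q+q^{2H-I}$ primitive points
in $V_H$.
\end{enumerate}
Indeed, if $\lambda_2\le H$ then $\Lambda\cap V_H$ has order $q^{2H-I}$, so $V_H$
maps onto $R^2/\Lambda$. If $\lambda_2>H$ then $\Lambda\cap V_H$ consists of
multiples of $w_1$, and only constant multiples can be primitive.

The field $R/P$ is perfect, so modulo $P$ the form $\Phi$ is the fourth power of
a nonzero linear form. Hence for square-free $d$,
$$\Lambda_d=\{v\in R^2: d\mid\Phi(v)\}$$
is a submodule of index $|d|$. Finally, $f=\Phi(a,b)$ satisfies
\begin{equation}
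\label{wronsk}
Bf'+B'f=Wa^4,\qquad Af'+A'f=Wb^4 .
\end{equation}
If $P^s$ divides $f$ then $P^{s-1}$ divides $f'$. So if $(a,b)$ is primitive and
$P^s\mid f$, then $P^{s-1}\mid W$. In particular, a value $\Phi(v)$ prime to $W$
is square-free if and only if $v$ is primitive.

\section{Proof of the theorem}
\label{proofSec}

By symmetry we may assume $n=\deg A+4r$. Put
$k_0=\lfloor(\deg A-\deg B)/4\rfloor$. The terms $Aa^4$ and $Bb^4$ cannot have
the same degree, and so $\Phi$ is a bijection from
$$\Omega_n=\{(a,b): a\text{ monic of degree }r,\ \deg b\le r+k_0\}$$
onto $L_n$.

Let $M$ be the monic associate of $ABW$. Let $c\ge|k_0|$ be the constant
supplied by Lemma~\ref{parity} below, and put
$$K=r-c-\deg M,\qquad X=q^{2K}.$$
Note that $0\le n/2-2K\ll1$. For large $n$ the set $\Omega_n$ is a union of
cosets $v_0+MV_K$, which we call {\it cells}. Each cell has $X$ points and is
contained in $V_{K+O(1)}$. A cell is specified by its {\it label}, consisting of
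the class of $(a,b)$ modulo $M$ and the coefficients of $x^{r-i}$ in $a$ and $b$
for $i\le c$. The finite set of labels does not depend on $r$. Call a cell
{\it admissible} if the values of $\Phi$ on it are prime to $M$. A proportion
$\varphi(M)/|M|$ of the cells are admissible, and the others give no irreducible
values once $n>\deg M$.

By Lemma~\ref{parity}, $\mu(\Phi(v))$ is constant on the primitive points of an
admissible cell, and its value depends only on the label and on $n$ modulo~8.
Call the cell {\it odd} if this value is $-1$, and let $\delta$ be the proportion
of admissible cells which are odd. By the case $D=0$ of Lemma~\ref{typeI}, each
admissible cell has $(\kappa+o(1))X$ primitive points, where
$$\kappa=\prod_{P\nmid M}(1-|P|^{-2}).$$
So $\delta$ is the limit described in the theorem, and the assertion about
$\delta=0$ follows. It now suffices to show that for an odd cell $C$, the number
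$N$ of $v\in C$ with $\Phi(v)$ irreducible satisfies
\begin{equation}
\label{goal}
nN=\Bigl(\frac{2|M|}{\varphi(M)}+O(n^{-1/200})\Bigr)X .
\end{equation}

Let $f$ be monic and square-free of degree $n$. The sum
$\sum_{d\mid f}\mu(d)(n-2\deg d)$ equals $2n$ if $f$ is irreducible and $0$
otherwise. If $\mu(f)=-1$, the terms $d$ and $f/d$ are equal, so the terms with
$\deg d<n/2$ make up exactly half of the sum. This is the only use we make of
parity. Writing $C^*$ for the set of primitive points of $C$, we obtain
\begin{equation}
\label{identity}
nN=\sum_{0\le D<n/2}(n-2D)\,U_D,
\end{equation}
where
$$U_D=\sum_{\deg d=D}\mu(d)\,T(d),\qquad T(d)=\#\{v\in C^*:d\mid\Phi(v)\}.$$

The expected value of $U_D/X$ is
$$\gamma_D=\sum_{\deg d=D,\ (d,M)=1}\mu(d)\rho(d),\qquad
\rho(d)=\kappa\prod_{P\mid d}\frac1{|P|+1}.$$
Since $\prod_P(1-u^{\deg P}/|P|)=1-u$, we have
$\sum_D\gamma_Du^D=(1-u)E(u)$, where
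$$E(u)=\kappa\prod_{P\mid M}\Bigl(1-\frac{u^{\deg P}}{|P|}\Bigr)^{-1}
\prod_{P\nmid M}\Bigl(1+\frac{u^{\deg P}}{(|P|+1)(|P|-u^{\deg P})}\Bigr).$$
This function is holomorphic for $|u|<q$, and $E(1)=|M|/\varphi(M)$. Therefore
$\gamma_D\ll q^{-D/2}$, $\sum\gamma_D=0$, and $\sum D\gamma_D=-|M|/\varphi(M)$.

Put $J=\lceil(\log_qn)/50\rceil$. Lemma~\ref{typeI} states that
$U_D=\gamma_DX+O((j+1)q^{-j/3}X)$ for $D=2K-j$. Since $n-2D=2j+O(1)$, the terms of
(\ref{identity}) with $D\le 2K-J$ have sum
$$\frac{2|M|}{\varphi(M)}X+O\bigl(J^2q^{-J/3}X\bigr).$$
There are $O(J)$ other terms. For these $n-2D\ll J$, and Lemma~\ref{middle} gives
$U_D\ll q^Jn^{-0.026}X$. The total error is thus
$O\bigl(J^2(n^{-1/150}+n^{-0.006})X\bigr)$. This proves (\ref{goal}), and with it
the theorem, subject to the lemmas of the next section.

\section{Some lemmas}

We keep the notation of Section~\ref{proofSec}. Lemma~\ref{parity} determines
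the parity. Lemmas~\ref{upper} and~\ref{typeI} treat divisors of degree somewhat
less than $n/2$, and Lemmas~\ref{hooley}--\ref{middle} treat the remaining
divisors. From Lemma~\ref{typeI} on, $C$ is any admissible cell and $n$ is large.

Fix monic lifts $\tilde A,\tilde B\in\OO[x]$ of $A,B$, and put
$$\tilde W=\tilde A'\tilde B-\tilde A\tilde B',\qquad G=\tilde B\tilde W.$$
For $(a,b)\in\Omega_n$, lift each coefficient of $a$ and $b$ to its
Teichm\"uller representative, obtaining $\tilde a,\tilde b$. Then
$F=\tilde A\tilde a^4+\tilde B\tilde b^4$ is a monic lift of $f=\Phi(a,b)$.

\begin{lemma}
\label{parity}
Let $(a,b)\in\Omega_n$ be primitive, with $f$ prime to $M$. Then
\begin{equation}
\label{disc}
\disc(F)\in(-1)^{n(n-1)/2}\,(1+4r)\,\Res(F,G)\cdot(\OO^\times)^2 .
\end{equation}
If $c$ is large enough in terms of $A,B$, then $\mu(f)$ depends only on the label
of the cell containing $(a,b)$ and on $n$ modulo~$8$.
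\end{lemma}

\begin{proof}
By (\ref{wronsk}), $f$ is square-free, so $F'(\alpha)$ is a unit for each root
$\alpha$ of $F$. Write $F'=F_1+4F_2$, where
$$F_1=\tilde A'\tilde a^4+\tilde B'\tilde b^4,\qquad
F_2=\tilde A\tilde a^3\tilde a'+\tilde B\tilde b^3\tilde b'.$$
Since $\deg F_2<n$, Lagrange interpolation shows that
$\sum_\alpha F_2(\alpha)/F'(\alpha)$ is the coefficient of $x^{n-1}$ in $F_2$,
which is $r$. Hence
$$\frac{\Res(F,F_1)}{\Res(F,F')}
=\prod_\alpha\Bigl(1-\frac{4F_2(\alpha)}{F'(\alpha)}\Bigr)\equiv1+4r\pmod 8 .$$
Next, $\tilde BF_1-\tilde B'F=\tilde W\tilde a^4$, and so
$$\Res(F,\tilde B)^2\Res(F,F_1)=\Res(F,G)\Res(F,\tilde a)^4 .$$
The left side is a unit, so both factors on the right are units. This proves
(\ref{disc}).

The reduction of $G$ is $BW\neq0$. By Hensel's lemma, $G=uG_0(1+2G_1)$, where
$u\in\OO^\times$, the polynomial $G_0$ is monic with reduction dividing $M$, and
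$G_1\in x\OO[x]$. Thus
$$\Res(F,G)=u^n(-1)^{n\deg G_0}\Res(G_0,F)\prod_\alpha(1+2G_1(\alpha)).$$
The class of $(a,b)$ modulo $M$ determines $\tilde a,\tilde b$ modulo $(2,G_0)$.
So it determines $\tilde a^4,\tilde b^4$ modulo $(8,G_0)$, and therefore
$\Res(G_0,F)$ modulo~8. The last product is congruent modulo 8 to
$$1+2\sum_iG_1(\alpha_i)+4\sum_{i<j}G_1(\alpha_i)G_1(\alpha_j).$$
Since $G_1(0)=0$, this is a polynomial, independent of $n$, in the first
$2\deg G$ elementary symmetric functions of the roots. If $c\ge2\deg G+|k_0|$,
these are determined by the label, as one sees by expanding
$x^{-4r}F=\tilde A\,(x^{-r}\tilde a)^4+\tilde B\,(x^{-r}\tilde b)^4$ in descending
powers of $x$. Up to squares, the remaining factors depend only on $n$ modulo~8.
Now apply the Stickelberger--Swan Theorem.
\end{proof}

It is important in the next lemma that no power of $H$ is lost.

\begin{lemma}
\label{upper}
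Uniformly in $D$ and $H$, there are $O(q^{2H})$ pairs $(d,v)$ with $\deg d=D$,
$0\ne v\in V_H$ and $d\mid\Phi(v)$.
\end{lemma}

\begin{proof}
First count the pairs with $v$ primitive and $h(v)=i$. Here
$\deg\Phi(v)=4i+O(1)$, so we may also fix $\deg\Phi(v)$. Replacing $d$ by the
complementary divisor if necessary, we may then assume $D\le2i+O(1)$. By the
remark after (\ref{wronsk}), if $d$ occurs then the product $d_0$ of its distinct
irreducible factors has $|d_0|\ge|d|/|W|$. Applying (L2) to $\Lambda_{d_0}$, we
see that each of the $q^D$ choices of $d$ occurs with $O(1+q^{2i-D})$ points $v$.
This gives $O(q^{2i})$ pairs. Summing over $i<H$ proves the lemma for
primitive~$v$.

In general write $v=gv_1$ with $v_1\in V_{H-\deg g}$ primitive, and $d=ed_1$ with
$e\mid g^4$ and $d_1\mid\Phi(v_1)$. The number of pairs is
$\ll q^{2H}\sum_g\tau(g^4)|g|^{-2}\ll q^{2H}$.
\end{proof}

\begin{lemma}
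\label{typeI}
If $0\le j\le 2K$ and $D=2K-j$, then $U_D=\gamma_DX+O\bigl((j+1)q^{-j/3}X\bigr)$.
\end{lemma}

\begin{proof}
Only square-free $d$ prime to $M$ contribute to $U_D$. We bound the sum of
$|T(d)-\rho(d)X|$ over such $d$ of degree $D$. Put $s=\lfloor j/3\rfloor$, and
call $d$ {\it bad} if $\Lambda_d$ has a nonzero point in $V_{K-j+s}$. By
Lemma~\ref{upper} there are $O(q^{2s-2j}X)$ bad $d$. For each of them
$\rho(d)X\le q^j$, and $T(d)\ll q^j$ by (L2). So they contribute
$O(q^{-j/3}X)$.

Suppose $d$ is not bad. Then $\Lambda_d$ has $\lambda_2=D-\lambda_1\le K-s$. By
M\"obius inversion,
\begin{equation}
\label{mobius}
T(d)=\sum_{(g,M)=1}\mu(g)\,\#(C\cap\Lambda_d\cap gR^2).
\end{equation}
For square-free $g$ the lattice $\Lambda=\Lambda_d\cap gR^2$ has index
$|d||g|^2/|(d,g)|$ and contains $g\Lambda_d$. So it has $\lambda_2\le K$ when
$\deg g\le s$. Multiplication by $M$ is invertible on $R^2/\Lambda$, so the
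condition $v_0+Mw\in\Lambda$ says that $w$ lies in a certain coset of $\Lambda$.
By (L1), the terms of (\ref{mobius}) with $\deg g\le s$ therefore agree exactly
with the corresponding terms of
\begin{equation}
\label{rho}
\rho(d)X=\sum_{(g,M)=1}\mu(g)\,\frac{|(d,g)|}{|d|\,|g|^2}\,X .
\end{equation}

Now fix a square-free $g$ with $\deg g>s$, and sum over all square-free $d$ of
degree $D$. In (\ref{mobius}), write $v=gv_1$ and $d=ed_1$ with $e\mid g$ and
$d_1\mid\Phi(v_1)$. Lemma~\ref{upper} shows that the total is
$O(\tau(g)|g|^{-2}X)$. The same bound holds in (\ref{rho}), because
$\sum_{\deg d=D}|(d,g)|/|d|\le\tau(g)$. Finally,
$$\sum_{\deg g>s}\frac{\tau(g)}{|g|^2}=\sum_{i>s}(i+1)q^{-i}\ll(j+1)q^{-j/3}.
\qedhere$$
\end{proof}

When $j$ is bounded, Lemma~\ref{typeI} only gives $U_D\ll X$, which is as large
as the main term in (\ref{goal}). To do better we look for cancellation among the
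divisors of a single polynomial. For square-free $e$ define $Y_e(D)$ and
$\Delta(e)$ by
$$\sum_DY_e(D)\,t^D=\prod_{P\mid e}(1-t^{\deg P}),\qquad
\Delta(e)=\max_D|Y_e(D)|.$$
Then
\begin{equation}
\label{UY}
U_D=\sum_{v\in C^*}Y_{\Phi(v)}(D).
\end{equation}
Put $\Psi(e)=2^{\omega(e)/2}\Delta(e)$, and let $\Sm(y)$ be the set of square-free
$e$ whose irreducible factors all have degree at most $y$. The proof of the next
lemma adapts the moment method of Hall and Tenenbaum \cite{HT}.

\begin{lemma}
\label{hooley}
For fixed $\epsilon>0$ and all $y\ge1$,
$$\sum_{e\in\Sm(y)}\frac{\Psi(e)}{|e|}\ll y^{3/2+\epsilon}.$$
\end{lemma}

\begin{proof}
Put
$$\|e\|_k=\Bigl(\sum_D|Y_e(D)|^k\Bigr)^{1/k},\qquad
S_k(y)=\sum_{e\in\Sm(y)}\frac{2^{\omega(e)/2}\|e\|_k}{|e|}.$$
Since $\Delta(e)\le\|e\|_k$, it suffices to prove $S_k(y)\ll y^{3/2+1/k}$ for each
fixed integer $k\ge20$.

We begin with $S_1$. We have $\|e\|_1^2\le(1+\deg e)\|e\|_2^2$, so by Cauchy's
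inequality
$$S_1(y)^2\le\sum_{e\in\Sm(y)}\frac{2^{\omega(e)}(1+\deg e)}{|e|}
\ \sum_{e\in\Sm(y)}\frac{\|e\|_2^2}{|e|}.$$
On writing $\deg e=\sum_{P\mid e}\deg P$, we see that the first sum is at most
$(1+2y)\prod_{\deg P\le y}(1+2/|P|)\ll y^3$. By Parseval's identity the second
is
$$\frac1{2\pi}\int_0^{2\pi}\!\!\prod_{\deg P\le y}
\Bigl(1+\frac{2-2\cos(\xi\deg P)}{|P|}\Bigr)d\xi
\le\max_\xi\,\exp\Bigl(\sum_{1\le p\le y}\frac{2-2\cos p\xi}{p}\Bigr).$$
Here and below $p$ runs over integers. With $z=\exp(-1/y)$, the sum
$\sum_{p\le y}(\cos p\xi)/p$ differs by $O(1)$ from
$$\sum_{p\ge1}\frac{z^p\cos p\xi}p=-\log|1-z\exp(i\xi)|\ge-\log2.$$
So the second sum is $O(y^2)$, and
\begin{equation}
\label{S1}
S_1(y)\ll y^{5/2}.
\end{equation}

Now fix $k\ge20$. If $P\nmid e$ and $\deg P=p$, then
$Y_{eP}(D)=Y_e(D)-Y_e(D-p)$. For $\alpha,\beta\ge0$ we have
$(\alpha+\beta)^k\le\alpha^k+\beta^k+2^k(\alpha^{k-1}\beta+\alpha\beta^{k-1})$.
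Hence
\begin{equation}
\label{step}
\|eP\|_k\le2^{1/k}\|e\|_k+2Z(e,p)^{1/k},
\end{equation}
where
$$Z(e,p)=\sum_{D-D'=\pm p}|Y_e(D)|^{k-1}|Y_e(D')|.$$
Put $\theta=(k-2)/(k-1)$. By H\"older's inequality,
$$\sum_{p\ge1}Z(e,p)\le\|e\|_{k-1}^{k-1}\,\|e\|_1
\le\bigl(\|e\|_k^{\theta}\,\|e\|_1^{1-\theta}\bigr)^k .$$

Let $\eta=1/1000$, let $I$ be the set of integers in $((1-\eta)y,y]$, and let
$\sigma=\sum_{p\in I}1/p$. For large $y$ we have $\sigma\le1.001\eta<1$. Using
H\"older's inequality again, and then the weighted inequality of arithmetic and
geometric means,
\begin{align*}
\sum_{p\in I}\frac{2Z(e,p)^{1/k}}p
&\le2\Bigl(\frac2y\sum_pZ(e,p)\Bigr)^{1/k}
\le4\,\|e\|_k^\theta\,\bigl(y^{-1+1/k}\|e\|_1\bigr)^{1-\theta}\\
&\le\eta^2\|e\|_k+O\bigl(y^{-1+1/k}\|e\|_1\bigr).
\end{align*}
Every member of $\Sm(y)$ which is not in $\Sm((1-\eta)y)$ has the form $eP$ with
$e\in\Sm(y)$, $P\nmid e$ and $\deg P\in I$. So (\ref{S1}) and (\ref{step}) give
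$$S_k(y)\le S_k((1-\eta)y)+\sqrt2\,(2^{1/k}\sigma+\eta^2)\,S_k(y)
+O(y^{3/2+1/k}).$$
Since $2^{1/2+1/k}<1.47$, there are constants $y_0\ge2$ and $c_0$ such that
$$(1-1.48\eta)\,S_k(y)\le S_k((1-\eta)y)+c_0y^{3/2+1/k}\qquad(y\ge y_0).$$
Choose $c_1\ge100c_0/\eta$ so that $S_k(y)\le c_1y^{3/2+1/k}$ for $1\le y\le y_0$.
As $(1-\eta)^{3/2}\le1-1.49\eta$, this bound at $(1-\eta)y$ implies the same bound
at $y$, for any $y\ge y_0$. By induction it holds for all $y\ge1$.
\end{proof}

Next we transfer this bound to the values of $\Phi$, by the method of Shiu
\cite{Shiu} and of Nair and Tenenbaum \cite{NT}.

\begin{lemma}
\label{transfer}
For fixed $\epsilon>0$, we have $\sum_{v\in C^*}\Psi(\Phi(v))\ll n^{1/2+\epsilon}X$.
\end{lemma}

\begin{proof}
Choose $H=n/4+O(1)$ with $C\subset V_H$. If $d$ is square-free and $\deg d\le H$,
then by (L1),
\begin{equation}
\label{exact}
\#(\Lambda_d\cap V_H)=q^{2H}/|d|.
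\end{equation}
For $v\in C^*$, list the irreducible factors of the square-free polynomial
$f=\Phi(v)$ in order of nondecreasing degree. Let $e$ be the longest initial
product (possibly empty) of degree at most $n/10$, and let $p$ be the degree of
the next factor. Then $f/e$ has at most $n/p$ irreducible factors. Adjoining one
factor multiplies $\Psi$ by at most $2\sqrt2<3$, and so
$$\Psi(f)\le3^{n/p}\,\Psi(e),\qquad\Psi(e)\le3^{\omega(e)}.$$
Put $y=n/(\epsilon\log n)$. There are two cases.

{\it The terms with $p>y$.} Here $3^{n/p}\le n^{2\epsilon}$, and every irreducible
factor of $f$ of degree at most $y$ divides $e$. We count the $v$ with a given $e$
by Selberg's sieve. For square-free $d$ prime to $e$ with $\deg d\le y$, define a
function on $\Lambda_e\cap V_H$ by
$$\psi_d(v)=\prod_{P\mid d,\ P\mid\Phi(v)}(1-|P|).$$
For large $n$ we have $n/10+2y\le H$. So by (\ref{exact}), the conditions
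$P\mid\Phi(v)$, for the $P$ dividing either of two such $d$, are independent on
$\Lambda_e\cap V_H$ and have probabilities $1/|P|$. It follows that the $\psi_d$
are orthogonal, with mean squares $\varphi(d)$. Put $\Gamma=\sum_d1/\varphi(d)$.
The function $\sum_d\psi_d/\varphi(d)$ has mean square $\Gamma$, and it equals
$\Gamma$ at each point being counted. Hence there are at most
$q^{2H}/(|e|\Gamma)$ such points. Grouping polynomials $g$ according to their
sets of irreducible factors gives
$$\frac{|e|}{\varphi(e)}\,\Gamma\ge\sum_{\deg g\le y}\frac1{|g|}\ge y.$$
Also $|e|/\varphi(e)\ll\log n$, as one sees by separating the $P\mid e$ with
$|P|\le n$ from the others. By Lemma~\ref{hooley}, the terms with $p>y$ contribute
$$\ll n^{2\epsilon}\,\frac{X\log n}y\sum_{e\in\Sm(n)}\frac{\Psi(e)}{|e|}
\ll n^{1/2+4\epsilon}X.$$

{\it The terms with $p\le y$.} Here $e\in\Sm(p)$ and $\deg e>n/10-p\ge n/20$. Let
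$\beta=20(2+4/\epsilon)$. Since $\exp(\beta i/p)=1+O(i/p)$ for $i\le p$,
$$\sum_{\substack{e\in\Sm(p)\\ \deg e\ge n/20}}\frac{3^{\omega(e)}}{|e|}
\le\exp\Bigl(-\frac{\beta n}{20p}+3\sum_{1\le i\le p}\frac{\exp(\beta i/p)}i\Bigr)
\ll p^3\exp\Bigl(-\frac{\beta n}{20p}\Bigr).$$
Now $3^{n/p}\exp(-\beta n/(20p))\le\exp(-4n/(\epsilon p))\le n^{-4}$. By
(\ref{exact}), these terms contribute $O(n^{-4}X\sum_{p\le n}p^3)=O(X)$. Since
$\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}
\label{middle}
If $2K-J<D<n/2$, then $U_D\ll q^Jn^{-0.026}X$.
\end{lemma}

\begin{proof}
Let $\nu=0.78$, and split the sum (\ref{UY}) according to the number of
irreducible factors of $f=\Phi(v)$.

If $\omega(f)>2\nu\log n$, then $|Y_f(D)|\le n^{-\nu\log2}\,\Psi(f)$. Since
$\nu\log2>0.54$, Lemma~\ref{transfer} shows that these terms contribute
$O(n^{-0.03}X)$.

If $\omega(f)\le2\nu\log n$, we bound $|Y_f(D)|$ by the number of factorizations
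$f=dm$ with $\deg d=D$. In each of them one of the two factors, say $e$, has
$\omega(e)\le\nu\log n$. Its degree $D'$ is $D$ or $n-D$, so
$n\ll D'\le2K+J+O(1)$. The coefficients of $\prod_P(1+\nu t^{\deg P})$ are at most
those of
$$\prod_P(1-t^{\deg P})^{-\nu}=(1-qt)^{-\nu}.$$
Hence the number of possible $e$ of degree $D'$ is at most
$$\nu^{-\nu\log n}\sum_{\deg e=D'}\mu(e)^2\,\nu^{\omega(e)}
\ll q^{D'}n^{\nu-1-\nu\log\nu}\le q^{D'}n^{-0.026}.$$
By (L2), each $e$ divides $\Phi(v)$ for $O(1+q^{-D'}X)$ points $v\in C^*$. So these
terms contribute $O\bigl((q^{D'}+X)n^{-0.026}\bigr)=O(q^Jn^{-0.026}X)$, as
required.
\end{proof}

\end{document}
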